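\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newenvironment{restate}[1]{\par\medskip\noindent{\bf Theorem~\ref{#1}.}\ \itshape}{\par\medskip}
\newcommand{\prob}[3]{\begin{description}\setlength{\itemsep}{0pt}
\item[\it Name.]#1\item[\it Instance.]#2\item[\it Output.]#3\end{description}}

\def\BIS{\textsc{\#BIS}}
\def\SAT{\textsc{\#Sat}}
\def\CSP{\textsc{\#CSP}}
\def\LSM{\mathrm{LSM}}
\def\Sub{\mathrm{Sub}}
\def\IMP{\mathrm{IMP}}
\def\OR{\mathrm{OR}}
\def\Gra{\mathrm{Graphic}}
\def\Bin{\mathrm{Binary}}
\def\Lin{\mathrm{Linear}}
\def\alt{\mathop{\mathrm{alt}}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}

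\title{Log-Supermodular Functions Are Not Finitely Generated:
The Limits of Gadget Reductions to Counting Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximately counting stable matchings is equivalent to approximately
counting independent sets in bipartite graphs ($\BIS$), whereas
approximately counting stable roommate assignments is NP-hard. Between
these problems lie the counting problems with log-supermodular weights,
including the ferromagnetic Potts model. It is open whether they all
reduce to $\BIS$, or even to a single log-supermodular constraint
problem. We show that gadgets, of any size and with limits allowed,
cannot supply such reductions. For every $n\geq 4$ we give a
log-supermodular function of $n$ variables that cannot be defined from
log-supermodular functions of fewer variables. This was known only for
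$n=4$. Hence the log-supermodular functions are not finitely generated.
The result decides both parts of a conjecture of Bulatov, Dyer,
Goldberg, Jerrum and McQuillan: all of the conjectured separations hold,
and all of the conjectured collapses after the first fail. The
corresponding hierarchy for submodular minimization is also strict.
We further show that the random-cluster weight of a $3$-connected planar
graph with $m$ edges requires arity~$m$, and that the weights associated
with stable matchings, with graphs, with binary matroids and with
general log-supermodular functions have strictly increasing expressive
power. All of the results are unconditional.
\end{abstract}

\section{Introduction}

In the {\em stable marriage problem}, men and women rank the members of
the opposite group, and a matching is {\em stable} if no man and woman
would both rather be together than with their partners. In the
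{\em stable roommate problem} there is a single group, and any two
people may be matched. Exact counting is $\#P$-complete in both
problems~\cite{IL}, but approximate counting distinguishes them.
Approximately counting stable marriages is equivalent to $\BIS$, the
problem of counting independent sets in a bipartite graph, which Dyer,
Goldberg, Greenhill and Jerrum~\cite{DGGJ} proposed as a problem of
intermediate complexity. Chebolu, Goldberg and Martin showed that this
equivalence survives in low-dimensional geometric models~\cite{CGM1}.
They also showed that the roommate problem is as hard to approximate as
$\SAT$~\cite{CGM2}.

The difference can be seen in the constraints that describe the
solutions. Stable marriages correspond to the downsets of a partial
order~\cite{IL}, so they are described by implications. Stable roommate
assignments also need constraints of the form ``not both $x$
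and~$y$''~\cite{Gusfield}. A function
$F:\{0,1\}^n\rightarrow\mathbb{R}_{\geq0}$ is {\em log-supermodular} if
\[
F(x\wedge y)\,F(x\vee y)\geq F(x)\,F(y)\qquad\mbox{for all $x,y$.}
\]
The indicator function $\IMP(x,y)$ of $x\leq y$ has this property, and
the indicator function of ``not both'' does not. We write $\LSM$ for the
set of log-supermodular functions, and $\LSM_k$ for those of arity at
most~$k$.

The same boundary governs a much larger family of problems. Let $\calF$
be a finite set of nonnegative functions of Boolean variables.

\prob{$\CSP(\calF)$.}{Boolean variables, and a list of functions from
$\calF$, each applied to a tuple of the variables.}{The sum, over all
assignments, of the product of these functions.}

\noindent
Bulatov, Dyer, Goldberg, Jerrum and McQuillan~\cite{BDGJM} classified
these problems when unary weights are freely available. Apart from an
exactly solvable class, they are all $\BIS$-hard, and they are as hard
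as $\SAT$ unless $\calF\subseteq\LSM$. Chen et al.~\cite{Chen} extended
the classification to arbitrary finite domains. There, every case that
is not shown to be $\SAT$-hard reduces to $\CSP(\calF)$ for some finite
$\calF\subseteq\LSM$.

Log-supermodular functions of unbounded arity also occur naturally. If
$M$ is a matroid with rank function~$r$, and $q>1$, then the
{\em random-cluster weight}
\[
W_{M,q}(X)=q^{-r(X)}
\]
is a log-supermodular function of the set~$X$. For a graph $G$ we use
its cycle matroid, and write $W_{G,q}$.

\prob{$\textsc{RandomCluster}(q)$.}{A graph $G$ with a positive weight
$\gamma_e$ on each edge~$e$.}{$\sum_{X\subseteq E(G)}W_{G,q}(X)
\prod_{e\in X}\gamma_e$.}

\noindent
For integer $q$ this is, up to an easily computed factor, the partition
function of the ferromagnetic $q$-state Potts model. Goldberg and Jerrum
proved that it is $\BIS$-hard for $q>2$~\cite{GJPotts}, and that the
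version for binary matroids is $\BIS$-hard already for
$q=2$~\cite{GJBinary}.

It is natural to ask whether all of these problems reduce to counting
stable matchings. Failing that, one would like a finite
$\calF\subseteq\LSM$ for which $\CSP(\calF)$ is the hardest of them.
Liu and Yin~\cite{LY} recently gave an approximation algorithm with
running time $\exp(\widetilde O(n^{1/3}))$ that applies both to $\BIS$
and to general positive log-supermodular weights. They note that the
existence of a reduction from the latter to the former is still open.

The standard way to reduce one weighted counting problem to another is
to replace each weight function by a {\em gadget}: a product of allowed
functions, summed over some hidden variables. Bulatov et al.\ write
$\langle\calF\rangle_\omega$ for the functions obtained from $\calF$ by
gadgets and limits. It is known that
\[
\langle\LSM_2\rangle_\omega=\langle\LSM_3\rangle_\omega
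\subsetneq\langle\LSM_4\rangle_\omega .
\]
The equality is from~\cite{BDGJM}, and the first two sets are those
generated by implications and unary weights. The separation is due to
McQuillan~\cite{McQ}, by a Fourier-analytic argument that is special to
this level. Bulatov et al.\ conjectured that the pattern continues:
\begin{equation}\label{eq:conj}
\langle\LSM_{2k}\rangle_\omega=\langle\LSM_{2k+1}\rangle_\omega
\subsetneq\langle\LSM_{2k+2}\rangle_\omega\qquad\mbox{for all $k\geq1$.}
\end{equation}
There is a parallel question in optimization, in which products and sums
are replaced by sums and minima. \v{Z}ivn\'y, Cohen and
Jeavons~\cite{ZCJ} found a submodular function of four variables that
cannot be expressed by binary submodular functions. As far as we know,
in neither setting had it been ruled out that arity four generates
everything.

\subsection{Our results}\label{sect:results}

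We say that a function is {\em definable} from $\calF$ if it is a
pointwise limit of gadgets over $\calF\cup\LSM_2$, and we write $[\calF]$
for the set of such functions. This set contains
$\langle\calF\rangle_\omega$, so our negative results hold for both
notions. The details are in Section~\ref{sect:gadgets}.

For $n\geq4$, let
\begin{equation}\label{eq:psi}
\psi_n(x)=\OR(x_1,\ldots,x_n)+x_1x_2\,(1-x_3-\cdots-x_n),
\qquad F_n=2^{-\psi_n}.
\end{equation}
Up to an additive constant, $\psi_4$ is the function used in~\cite{ZCJ}.

\begin{theorem}\label{thm:hierarchy}
For every $n\geq4$, the function $F_n$ is log-supermodular and is not
definable from $\LSM_{n-1}$.
\end{theorem}

\begin{corollary}\label{cor:hierarchy}
We have
$\langle\LSM_3\rangle_\omega\subsetneq\langle\LSM_4\rangle_\omega
\subsetneq\langle\LSM_5\rangle_\omega\subsetneq\cdots$, and no finite
subset of $\LSM$ defines all of $\LSM$. The separation
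in~(\ref{eq:conj}) is true for every $k\geq1$, and the equality is false
for every $k\geq2$. Also, the submodular function $\psi_n$ cannot be
obtained by minimizing a sum of real-valued submodular functions of
arity less than~$n$ over hidden variables.
\end{corollary}

The next theorem shows that the Potts model lies outside every level of
this hierarchy.

\begin{theorem}\label{thm:potts}
Let $q>1$ and let $G$ be a simple $3$-connected planar graph with $m$
edges. Then $W_{G,q}$ is not definable from $\LSM_{m-1}$.
\end{theorem}

Taking $G=K_4$ shows that implications and unary weights cannot simulate
the random-cluster weight. Taking wheels shows that no finite subset of
$\LSM$ can do so.

Let $\Gra$, $\Bin$ and $\Lin$ be the sets of weights $W_{M,q}$ with
$q>1$ for which $M$ is, respectively, graphic, binary, and representable
over some field.

\begin{theorem}\label{thm:matroids}
(i) For every $q>1$, the random-cluster weight of the Fano matroid is
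not definable from $\Gra$. (ii) For every $n\geq4$, the function $F_n$
is not definable from $\Lin\cup\LSM_{n-1}$.
\end{theorem}

Together, Theorems~\ref{thm:potts} and~\ref{thm:matroids} give
\[
[\LSM_2]\subsetneq[\Gra]\subsetneq[\Bin]\subsetneq\LSM ,
\]
and they show that $[\Gra]$ is incomparable with $[\LSM_k]$ for every
$k\geq4$.

Finally, gadgets of bounded arity fail even if we ask only for the
logarithm of the weight to within a constant factor.

\begin{theorem}\label{thm:distortion}
For every $t\geq2$ there is a log-supermodular function
$H_t:\{0,1\}^{2t}\rightarrow(0,1]$ with the following property. If
$k\geq2$ and some $F\in[\LSM_k]$ satisfies $H_t^{\,C}\leq F\leq H_t$,
then $C\geq t/(2k\lceil\log_2t\rceil)$.
\end{theorem}

These are theorems about gadgets that reproduce a weight function. They
do not decide whether $\BIS$ can be approximated in polynomial time, and
they do not exclude approximation-preserving reductions of other kinds.
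Excluding all such reductions would prove that NP${}\neq{}$RP.

The proofs rest on two steps. First, a sum over a hidden variable is an
average of minimizations, so a counting gadget yields an optimization
gadget of the same arity. Second, for certain target functions, which we
call {\em rigid}, every hidden variable of an optimization gadget can be
replaced by a constant or by one of the inputs. Once the hidden
variables are gone, a linear equation or inequality gives a
contradiction.

\section{Gadgets and approximation-preserving reductions}
\label{sect:gadgets}

An {\em FPRAS} for a counting problem is a randomized algorithm that,
with probability at least $3/4$, computes the answer to within a factor
$e^{\pm\varepsilon}$, in time polynomial in the input size and
$1/\varepsilon$. An {\em approximation-preserving reduction} from one
problem to another converts any FPRAS for the second into an FPRAS for
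the first~\cite{DGGJ}. These notions motivate the following definition,
but our proofs do not use them.

\begin{definition}\label{def:gadget}
A {\em gadget} over $\calF$ is a function of the form
\[
(x_1,\ldots,x_n)\ \longmapsto
\sum_{y\in\{0,1\}^m}\ \prod_{j=1}^sP_j(z_j),
\]
where each $P_j\in\calF$ and each $z_j$ is a tuple of variables from
$x_1,\ldots,x_n,y_1,\ldots,y_m$, possibly with repetitions. The $y_i$
are the {\em hidden variables}. The set $[\calF]$ consists of all
pointwise limits of gadgets over $\calF\cup\LSM_2$.
\end{definition}

Note that $\LSM_2$ contains implication, equality and every nonnegative
unary function. If a function is well approximated by gadgets that can
be built efficiently, then substituting these gadgets gives an
approximation-preserving reduction~\cite{BDGJM}. We impose no bound on
the size of the gadgets, and we allow a sequence of gadgets to use
infinitely many different functions. The set $\LSM$ is closed under
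gadgets and limits~\cite{BDGJM}.

Zero weights can be avoided, by the following standard observation.

\begin{lemma}\label{lem:positive}
Every log-supermodular function is a pointwise limit of positive
log-supermodular functions of the same arity.
\end{lemma}

\begin{proof}
The zero function is a limit of positive constants. Otherwise the
support $L$ of $F$ is nonempty and closed under $\wedge$ and~$\vee$. For
$K>0$, put
\[
F_K(x)=\max_{z\in L}F(z)\,e^{-K\|x-z\|_1}.
\]
This is positive and tends to $F(x)$ as $K\rightarrow\infty$. Suppose
that $z$ and $z'$ attain the maximum for $x$ and~$x'$. Use $z\wedge z'$
for $x\wedge x'$ and $z\vee z'$ for $x\vee x'$. The sum of the two
distances does not increase, and the product of the two values of $F$
does not decrease. Hence $F_K$ is log-supermodular.
\end{proof}

\section{Background and definitions}\label{sect:background}

\subsection{Submodular functions}

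We identify a vector in $\{0,1\}^V$ with a subset of~$V$, and abbreviate
$X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. A real-valued
function $\varphi$ is {\em submodular} if
\begin{equation}\label{eq:sub}
\varphi(X)+\varphi(Y)\geq\varphi(X\cap Y)+\varphi(X\cup Y)
\qquad\mbox{for all $X,Y\subseteq V$.}
\end{equation}
It suffices to check this for pairs of the form $Z+u$, $Z+v$. A pair
$X,Y$ is {\em modular} for $\varphi$ if equality holds
in~(\ref{eq:sub}). Nested pairs are always modular. We write $\Sub_k$
for the set of submodular functions of arity at most~$k$. A positive
function $F$ is log-supermodular exactly when $-\ln F$ is submodular.

Submodularity is preserved by nonnegative linear combinations, by adding
affine functions, by substituting constants or other variables for
variables, and by minimizing over some of the
variables~\cite{Fujishige}.

\begin{definition}\label{def:express}
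Let $\Gamma$ be a set of submodular functions. A {\em $\Gamma$-sum} is
an affine function plus finitely many terms
$c\,\varphi(u_1,\ldots,u_s)$, where $c\geq0$, $\varphi\in\Gamma$, and
each $u_i$ is a variable or one of the constants $0$ and~$1$. We write
$\calE(\Gamma)$ for the set of real-valued pointwise limits of functions
\[
x\longmapsto\min_{y\in\{0,1\}^m}\Phi(x,y),
\]
where $\Phi$ is a $\Gamma$-sum and $m$ is arbitrary.
\end{definition}

The members of $\calE(\Gamma)$ of a given arity form a closed convex
cone containing the affine functions. (To add two functions, use
disjoint sets of hidden variables.) The set $\calE(\Gamma)$ is also
closed under substitution and under minimizing over a variable.

For $\varphi:\{0,1\}^V\rightarrow\mathbb{R}$ with $|V|\geq2$, put
\[
\alt(\varphi)=\sum_{X\subseteq V}(-1)^{|X|}\varphi(X).
\]
This linear functional vanishes on every function that does not depend
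on all of the variables. It therefore vanishes on all
$\Sub_{|V|-1}$-sums in the variables $V$, and on their limits.

\subsection{Matroids and subspaces}\label{sect:matroids}

We follow~\cite{Oxley} for matroid terminology. The rank function $r$ of
a matroid on $V$ is submodular, and the dual matroid has rank function
$r^*(X)=|X|+r(V\setminus X)-r(V)$. A {\em dimension function} over a
field is a function $\rho(X)=\dim\sum_{v\in X}U_v$, where the $U_v$ are
subspaces of a finite-dimensional vector space over that field. We use
three published results.

\begin{enumerate}[(R1)]
\item (Crapo~\cite{CrapoBeta}.) If $r$ is the rank function of a
connected matroid with at least two elements, then
$(-1)^{r(V)}\alt(r)>0$.

\item (Ingleton~\cite{Ingleton}.) Every dimension function satisfies,
for any four elements $1,2,3,4$,
\[
\rho(1)+\rho(2)+\rho(123)+\rho(124)+\rho(34)\leq
\rho(12)+\rho(13)+\rho(14)+\rho(23)+\rho(24).
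\]

\item (Blasiak, Kleinberg and Lubetzky~\cite{BKL}.) There is a
homogeneous linear inequality that holds for every dimension function on
seven elements over $\mathrm{GF}(3)$, and fails for the rank function of
the Fano matroid.
\end{enumerate}

\section{Removing hidden variables}\label{sect:removal}

This section contains the two general steps described in the
introduction. A small example is worked out in the appendix.

\subsection{From sums to minima}

The identity in the next proof is the two-state case of the Gumbel
representation of a partition function~\cite{HJ}. Liu and
Yin~\cite{LY} use it to design an algorithm. We use it to transfer lower
bounds.

\begin{lemma}\label{lem:transfer}
Let $k\geq2$, let $\calP$ be a set of positive log-supermodular
functions, and let $\Gamma=\Sub_k\cup\{-\ln P:P\in\calP\}$. If a
positive function $F$ is definable from $\LSM_k\cup\calP$, then
$-\ln F\in\calE(\Gamma)$.
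\end{lemma}

\begin{proof}
A gadget depends continuously on its factors. By
Lemma~\ref{lem:positive}, $F$ is therefore a limit of gadgets over
$\LSM_k\cup\calP$ whose factors are all positive. Since $\calE(\Gamma)$
is closed, we may assume that $F$ is such a gadget. Before any hidden
variable is summed out, the negative logarithm of the product is a
$\Gamma$-sum. It remains to show that if
$\varphi(z,h)\in\calE(\Gamma)$, where $h$ is a single variable, then
\[
\varphi'(z)=-\ln\big(e^{-\varphi(z,0)}+e^{-\varphi(z,1)}\big)
\]
is in $\calE(\Gamma)$.

Let $\xi$ be a random variable with $\Pr[\xi\leq u]=e^u/(1+e^u)$. For
real numbers $s$ and~$t$,
\[
\mathbb{E}\min(s,t+\xi)
=s-\int_{-\infty}^{s-t}\Pr[\xi\leq u]\,du
=s-\ln(1+e^{s-t})=-\ln(e^{-s}+e^{-t}).
\]
Hence
\[
\varphi'(z)=\mathbb{E}\min_{h\in\{0,1\}}\big(\varphi(z,h)+\xi h\big).
\]
For each value of $\xi$, the minimum is a function of $z$ belonging to
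$\calE(\Gamma)$. The expectation of an integrable random vector in a
finite-dimensional closed convex cone lies in that cone. Thus
$\varphi'\in\calE(\Gamma)$.
\end{proof}

\subsection{Switches and rigid functions}

Suppose that $\psi$ is obtained by minimizing over hidden variables, and
consider one of them. We record the inputs at which it can be~$1$ in an
optimal assignment, and the inputs at which it can be~$0$. The next
definition lists properties of these two families that depend only
on~$\psi$. The conditions on $\calM$ resemble those defining a modular
cut in Crapo's theory of matroid extensions~\cite{CrapoExt}.

\begin{definition}\label{def:switch}
Let $\psi:\{0,1\}^V\rightarrow\mathbb{R}$ be submodular. A {\em switch}
for $\psi$ is a pair $(\calM,\calN)$ of families of subsets of $V$ such
that
\begin{enumerate}[(S1)]
\item every subset of $V$ belongs to at least one of $\calM$
and~$\calN$;
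\item $\calM$ is closed under supersets, and $\calN$ is closed under
subsets;
\item for every modular pair $X,Y$, if $X,Y\in\calM$ then
$X\cap Y\in\calM$, and if $X,Y\in\calN$ then $X\cup Y\in\calN$.
\end{enumerate}
The switch is {\em trivial} if $\emptyset\in\calM$, or $V\in\calN$, or
some $v\in V$ has both $\{v\}\in\calM$ and $V-v\in\calN$. The function
$\psi$ is {\em rigid} if all of its switches are trivial.
\end{definition}

\begin{lemma}\label{lem:one}
Let $\psi$ be rigid. Suppose that
$\Psi:\{0,1\}^V\times\{0,1\}\rightarrow\mathbb{R}\cup\{+\infty\}$
satisfies the submodular inequality and that
$\min_h\Psi(x,h)=\psi(x)$ for all~$x$. Then there is a function $u(x)$,
equal to $0$, to~$1$, or to one coordinate $x_v$, such that
$\Psi(x,u(x))=\psi(x)$ for all~$x$.
\end{lemma}

\begin{proof}
Call $(X,h)$ {\em optimal} if $\Psi(X,h)=\psi(X)$. Let $\calM$ consist
of the sets $X$ for which $(X,1)$ is optimal, and $\calN$ of those for
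which $(X,0)$ is optimal. Then (S1) holds.

Let $X,Y$ be a modular pair for $\psi$, and let $(X,h)$ and $(Y,h')$ be
optimal. Then
\begin{align*}
\psi(X)+\psi(Y)
&\geq\Psi(X\cap Y,h\wedge h')+\Psi(X\cup Y,h\vee h')\\
&\geq\psi(X\cap Y)+\psi(X\cup Y).
\end{align*}
The two ends are equal, so $(X\cap Y,h\wedge h')$ and
$(X\cup Y,h\vee h')$ are optimal. The case $h=h'$ gives~(S3). Now take
$X\subseteq Y$. If $X\in\calM$, choose $h=1$ and any optimal $h'$, to
obtain $Y\in\calM$. If $Y\in\calN$, choose $h'=0$ and any optimal $h$,
to obtain $X\in\calN$. This gives~(S2).

Thus $(\calM,\calN)$ is a switch, and so it is trivial. In the three
cases of the definition, take $u=1$, $u=0$ and $u=x_v$, respectively.
By~(S2), $(x,u(x))$ is optimal for every~$x$.
\end{proof}

\begin{lemma}\label{lem:removal}
If $\psi:\{0,1\}^V\rightarrow\mathbb{R}$ is rigid and belongs to
$\calE(\Gamma)$, then $\psi$ is a limit of $\Gamma$-sums in the
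variables $V$ alone.
\end{lemma}

\begin{proof}
Take $\Gamma$-sums $\Phi_j$ with $\min_y\Phi_j(x,y)\rightarrow\psi(x)$.
We first bound the number of hidden variables, by an argument familiar
from the theory of valued constraints~\cite{CCJ}. Fix $j$ and choose a
minimizer $y(x)$ for each~$x$. Identify two hidden variables whenever
they agree in $y(x)$ for every~$x$. The chosen minimizers survive, so
the minimum is unchanged, and at most $2^{2^{|V|}}$ hidden variables
remain. After adding unused variables, we may assume that all $\Phi_j$
have the same number $m$ of hidden variables.

We show that if $m>0$ then $m$ can be reduced by one. Put
\[
\Psi_j(x,h)=\min_{y_1,\ldots,y_{m-1}}\Phi_j(x,y_1,\ldots,y_{m-1},h).
\]
These functions are submodular. They are uniformly bounded below,
because $\min_h\Psi_j(x,h)\rightarrow\psi(x)$. Pass to a subsequence
along which every value converges in $\mathbb{R}\cup\{+\infty\}$. The
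limit $\Psi$ satisfies the hypotheses of Lemma~\ref{lem:one}. For the
function $u$ given by that lemma, $\Psi_j(x,u(x))\rightarrow\psi(x)$.

Substituting $u(x)$ for $y_m$ in $\Phi_j$ therefore gives a sequence of
$\Gamma$-sums with $m-1$ hidden variables whose minima still tend
to~$\psi$. Repeat until $m=0$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\psi$ be a rigid function of $n\geq3$ variables with
$\alt(\psi)\neq0$. Then $\psi\notin\calE(\Sub_{n-1})$, and for every
$q>1$ the function $q^{-\psi}$ is not definable from $\LSM_{n-1}$.
\end{corollary}

\begin{proof}
If $\psi\in\calE(\Sub_{n-1})$, then Lemma~\ref{lem:removal} gives
$\alt(\psi)=0$. The second statement follows from
Lemma~\ref{lem:transfer}, since $\calE(\Sub_{n-1})$ is a cone.
\end{proof}

\section{The arity hierarchy is strict}\label{sect:hierarchy}

We now apply this criterion to the functions in~(\ref{eq:psi}).

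\begin{restate}{thm:hierarchy}
For every $n\geq4$, the function $F_n$ is log-supermodular and is not
definable from $\LSM_{n-1}$.
\end{restate}

Write $V=A\cup B$, where $A=\{a,a'\}$ holds the first two variables and
$B$ holds the other $n-2\geq2$ variables. Then
\[
\psi_n(X)=\begin{cases}
0&\mbox{if $X=\emptyset$,}\\
2-|X\cap B|&\mbox{if $A\subseteq X$,}\\
1&\mbox{otherwise.}
\end{cases}
\]
The following pairs $X,Y$ are modular.
\begin{enumerate}[(P1)]
\item $X\cap Y\neq\emptyset$ and $A\not\subseteq X\cup Y$. Here all four
values in~(\ref{eq:sub}) equal~$1$.
\item $A\subseteq X\cap Y$. The function is affine on the supersets
of~$A$.
\item $X=J+a$ and $Y=J+a'$, where $J\subseteq B$ and $|J|\leq1$. Here
(\ref{eq:sub}) reads $1+1=|J|+(2-|J|)$.
\end{enumerate}

\begin{lemma}\label{lem:psi}
For every $n\geq4$, the function $\psi_n$ is submodular and rigid.
\end{lemma}

\begin{proof}
For distinct $u,v\notin Z$, consider
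$\psi_n(Z+u)+\psi_n(Z+v)-\psi_n(Z)-\psi_n(Z+u+v)$. The $\OR$ term
of~(\ref{eq:psi}) contributes $1$ if $Z=\emptyset$, and $0$ otherwise.
The other term contributes $0$ if $u,v\in B$, contributes $|Z\cap A|$ if
exactly one of $u,v$ is in~$B$, and contributes $|Z|-1$ if $\{u,v\}=A$.
The total is always nonnegative, so $\psi_n$ is submodular.

Suppose that $(\calM,\calN)$ is a nontrivial switch. Call $b\in B$
{\em active} if $A+b\notin\calN$. We reach a contradiction in three
steps.

\medskip\noindent
{\bf Step 1.} {\em If $b$ is active, then $\{b\}\in\calM$.}

By (P3), the sets $\{a,b\}$ and $\{a',b\}$ are not both in~$\calN$. By
symmetry, assume that $\{a,b\}\notin\calN$. Then $\{a,b\}\in\calM$.

We claim that $V-a\notin\calN$. Suppose otherwise. Since the switch is
nontrivial, $\{a\}\notin\calM$. Choose $b'\in B-b$. If $\{a,b'\}$ were
in~$\calM$, then (P1), applied to $\{a,b\}$ and $\{a,b'\}$, would put
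$\{a\}$ in~$\calM$. So $\{a,b'\}\in\calN$. Also $\{b,b'\}\in\calN$,
since it is a subset of $V-a$. Now (P1) gives $\{a,b,b'\}\in\calN$,
which contradicts $\{a,b\}\notin\calN$. This proves the claim.

The set $V-a$ is the union of the sets $\{b,w\}$ with
$w\in V\setminus\{a,b\}$. If all of these were in~$\calN$, then repeated
use of (P1) would put $V-a$ in~$\calN$. Hence one of them, say
$\{b,w\}$, is in~$\calM$. The pair $\{a,b\},\{b,w\}$ is modular, by (P1)
if $w\in B$ and by (P3) if $w=a'$. So $\{b\}\in\calM$.

\medskip\noindent
{\bf Step 2.} {\em At most one element is active.}

Suppose that distinct elements $b$ and $b'$ are active. By Step~1 and
(S2), both $\{a,b\}$ and $\{a,b'\}$ are in~$\calM$, so
$\{a\}\in\calM$ by~(P1). In the same way $\{a'\}\in\calM$. Then (P3)
gives $\emptyset\in\calM$, so the switch is trivial.

\medskip\noindent
{\bf Step 3.} If no element is active, then (P2) shows that
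$V=\bigcup_{b\in B}(A+b)$ is in~$\calN$. If $b$ is the only active
element, then (P2) shows that $V-b=\bigcup_{b'\in B-b}(A+b')$ is
in~$\calN$, while $\{b\}\in\calM$ by Step~1. In both cases the switch is
trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy} and
Corollary~\ref{cor:hierarchy}]
By Lemma~\ref{lem:psi}, $F_n\in\LSM_n$ and $\psi_n$ is rigid. We have
$\alt(\OR)=-1$. The other term of~(\ref{eq:psi}) is a sum of monomials
in at most three variables, so $\alt$ vanishes on it. Thus
$\alt(\psi_n)=-1$, and Corollary~\ref{cor:criterion} gives both the
theorem and the last statement of Corollary~\ref{cor:hierarchy}. The
remaining statements follow because
$F_n\in\langle\LSM_n\rangle_\omega$, while
$\langle\LSM_{n-1}\rangle_\omega\subseteq[\LSM_{n-1}]$, and every finite
subset of $\LSM$ is contained in some $\LSM_k$.
\end{proof}

\section{The random-cluster model}\label{sect:potts}

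In this section we treat the weights that come from graphs.

\begin{restate}{thm:potts}
Let $q>1$ and let $G$ be a simple $3$-connected planar graph with $m$
edges. Then $W_{G,q}$ is not definable from $\LSM_{m-1}$.
\end{restate}

We begin with a way of building large members of $\calN$ from circuits.
It applies to any matroid.

\begin{lemma}\label{lem:circuits}
Let $(\calM,\calN)$ be a switch for a matroid rank function~$r$. Let
$C_1,\ldots,C_N\in\calN$ be circuits with union~$Z$, where
$N=|Z|-r(Z)\geq1$. Suppose that each $C_i$ has an element $e_i$ that
lies in none of $C_{i+1},\ldots,C_N$. Then $Z\in\calN$.
\end{lemma}

\begin{proof}
Put $Z_i=Z\setminus\{e_1,\ldots,e_i\}$. Then $C_i\subseteq Z_{i-1}$, so
deleting $e_i$ does not lower the rank. The $e_i$ are distinct, so $Z_N$
has size and rank both equal to $r(Z)$, and is independent. Each of its
singletons is in $\calN$ by~(S2). Any two subsets of an independent set
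form a modular pair, so $Z_N\in\calN$.

The sets $Z_i$ and $C_i$ have union $Z_{i-1}$ and intersection
$C_i-e_i$. Since $r(Z_{i-1})=r(Z_i)$ and $r(C_i-e_i)=r(C_i)$, they form
a modular pair. Thus $Z_i\in\calN$ implies $Z_{i-1}\in\calN$, and we
reach $Z_0=Z$.
\end{proof}

\begin{lemma}\label{lem:planar}
The rank function of a simple $3$-connected planar graph is rigid.
\end{lemma}

\begin{proof}
Embed the graph $G$ in the plane, and let $E$ be its edge set. We use
the following standard facts about such graphs. Every face is bounded by
a cycle, and every edge lies on exactly two faces. Two distinct faces
meet in a single edge, in a single vertex, or not at all. The dual graph
$G^*$ is again simple and $3$-connected.

Let $(\calM,\calN)$ be a switch with $\emptyset\notin\calM$ and
$E\notin\calN$. Call a face {\em bad} if its edge set is not
in~$\calN$. We make two claims.
\begin{enumerate}[(a)]
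\item There are at least two bad faces.
\item If the only bad faces are the two containing an edge $e$, then
$E-e\in\calN$.
\end{enumerate}

For (a), suppose that no face other than $f_0$ is bad. List the other
faces as $f_1,\ldots,f_N$, so that each $f_i$ shares an edge $e_i$ with
one of $f_0,\ldots,f_{i-1}$. This is possible because $G^*$ is
connected. The edge $e_i$ lies on no later face. The boundaries of
$f_1,\ldots,f_N$ cover $E$, and $N=|E|-r(E)$ by Euler's formula.
Lemma~\ref{lem:circuits} gives $E\in\calN$, a contradiction.

For (b), start the list with the two faces containing~$e$. They share no
other edge, so the boundaries of the remaining faces have union $E-e$.
There are $|E|-r(E)-1=|E-e|-r(E-e)$ remaining faces, and
Lemma~\ref{lem:circuits} applies again.

Let $\delta(v)$ be the set of edges at a vertex~$v$. Call $v$ {\em bad}
if $E\setminus\delta(v)\notin\calM$. A pair of sets is modular for $r$
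exactly when their complements are modular for~$r^*$. Hence
\[
\calM^*=\{E\setminus X:X\in\calN\},\qquad
\calN^*=\{E\setminus X:X\in\calM\}
\]
form a switch for the rank function of $G^*$, with
$\emptyset\notin\calM^*$ and $E\notin\calN^*$. Its bad faces are the bad
vertices of~$G$. So there are at least two bad vertices, and if the only
bad vertices are the ends of an edge $e$, then $\{e\}\in\calM$.

Every bad vertex $v$ lies on every bad face~$f$. Indeed, the edge set of
$f$ is in $\calM$ by~(S1), so by (S2) it is not contained in
$E\setminus\delta(v)$.

Take two bad faces. They share at least two vertices, so they meet in an
edge~$e$, and the bad vertices are exactly the ends of~$e$. Any other
bad face would contain both ends of~$e$. It would therefore meet the
first face in~$e$, which is impossible. Thus $E-e\in\calN$ and
$\{e\}\in\calM$, and the switch is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
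The cycle matroid of $G$ is connected, so $\alt(r)\neq0$ by~(R1). Apply
Lemma~\ref{lem:planar} and Corollary~\ref{cor:criterion}.
\end{proof}

\section{Representable matroids}\label{sect:linear}

We next allow gadgets to use random-cluster weights of any arity.

\begin{restate}{thm:matroids}
(i) For every $q>1$, the random-cluster weight of the Fano matroid is
not definable from $\Gra$. (ii) For every $n\geq4$, the function $F_n$
is not definable from $\Lin\cup\LSM_{n-1}$.
\end{restate}

\subsection{Discarding affine terms}

For $\varphi:\{0,1\}^V\rightarrow\mathbb{R}$, define
\[
(\tau\varphi)(X)=\varphi(X)-\varphi(\emptyset)
-\sum_{v\in X}\big(\varphi(V)-\varphi(V-v)\big).
\]
This is the usual passage to the tight part of a polymatroid. The map
$\tau$ is linear, sends affine functions to zero, and changes any
function only by an affine function. If $\varphi$ is submodular then
$\tau\varphi\geq0$, because adding $v$ to any set increases $\varphi$ by
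at least $\varphi(V)-\varphi(V-v)$.

\begin{lemma}\label{lem:tight}
Let $r$ be the rank function of a matroid representable over a
field~$\mathbb{K}$. Let $\varphi=r(u_1,\ldots,u_s)$, where each $u_i$ is
a constant or a variable from~$V$. Then $\tau\varphi$ is a dimension
function over~$\mathbb{K}$.
\end{lemma}

\begin{proof}
Take a representation, and pass to the quotient by the span of the
vectors with $u_i=1$. In this quotient, let $U_v$ be the span of the
vectors with $u_i=x_v$. The dimension function $\rho$ of these subspaces
is $\varphi-\varphi(\emptyset)$.

Fix $v$ and let $U'_v=U_v\cap\sum_{w\neq v}U_w$. For every subspace
$S\subseteq\sum_{w\neq v}U_w$ we have $U_v\cap(U'_v+S)=U'_v$, and so
\[
\dim(U_v+S)-\dim(U'_v+S)=\dim U_v-\dim U'_v=\rho(V)-\rho(V-v).
\]
Replacing $U_v$ by $U'_v$ therefore subtracts $\rho(V)-\rho(V-v)$ from
the value of every set containing~$v$. It leaves $\rho(V)-\rho(V-w)$
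unchanged for $w\neq v$. Doing this for each $v$ in turn produces
$\tau\varphi$.
\end{proof}

\subsection{The Fano matroid}

\begin{lemma}\label{lem:fano}
The rank function of the Fano matroid is rigid.
\end{lemma}

\begin{proof}
Let $V$ be the set of seven points, and let $(\calM,\calN)$ be a switch
with $\emptyset\notin\calM$ and $V\notin\calN$.

First we show that if the four lines avoiding a point $e$ are
in~$\calN$, then $V-e\in\calN$. Each of the six points of $V-e$ lies on
exactly two of these lines. So three of the lines cover $V-e$, and each
of the three meets the fourth in a point that lies on neither of the
other two. Since $|V-e|-r(V-e)=3$, Lemma~\ref{lem:circuits} applies.

Suppose that at most one line is outside~$\calN$, and choose $e$ on that
line (or arbitrarily, if there is none). Then $V-e\in\calN$. Some line
through $e$ is also in~$\calN$, and it forms a modular pair with $V-e$.
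This gives $V\in\calN$, a contradiction.

So two lines are outside $\calN$, and hence in~$\calM$. They form a
modular pair, so their common point $e$ has $\{e\}\in\calM$. A line
avoiding $e$ forms a modular pair with $\{e\}$, with empty intersection,
so it cannot be in~$\calM$. All four such lines are therefore
in~$\calN$. Thus $V-e\in\calN$, and the switch is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroids}(i)]
Let $r$ be the Fano rank function and suppose that $q^{-r}\in[\Gra]$.
Every member of $\Sub_2$ is an affine function plus a nonnegative
multiple of $\OR(x,y)$, which is the rank function of two parallel
edges. By Lemmas~\ref{lem:transfer}, \ref{lem:removal}
and~\ref{lem:fano}, $r$ is a limit of $\Gamma$-sums without hidden
variables, where $\Gamma$ is the set of graphic rank functions.

Graphic matroids are representable over $\mathrm{GF}(3)$, and
$\tau r=r$. Applying $\tau$ and Lemma~\ref{lem:tight}, we see that $r$
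is a limit of nonnegative combinations of dimension functions over
$\mathrm{GF}(3)$. This contradicts~(R3).
\end{proof}

\subsection{Matroids together with functions of bounded arity}

For the second part we need to know that $\psi_n$ is essentially
determined by its modular pairs.

\begin{lemma}\label{lem:extreme}
If all of the pairs in (P1)--(P3) are modular for $\varphi$, then
$\varphi$ is a multiple of $\psi_n$ plus an affine function.
\end{lemma}

\begin{proof}
Subtract the unique affine function that agrees with $\varphi$ on
$\{a\}$, $\{a'\}$, $A$ and the sets $A+b$ for $b\in B$. By (P2),
$\varphi$ now vanishes on all supersets of $A$, and by (P3) it vanishes
on~$\emptyset$.

Put $\alpha_b=\varphi(\{a,b\})$ and $\alpha'_b=\varphi(\{a',b\})$. For
$J\subseteq B$, (P1) gives $\varphi(J+a)=\sum_{c\in J}\alpha_c$ and
$\varphi(J+a')=\sum_{c\in J}\alpha'_c$. Also, (P3) gives
$\varphi(\{b\})=\alpha_b+\alpha'_b$. For $b\in J$, apply (P1) to $J$ and
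$\{a,b\}$, and then to $J$ and $\{a',b\}$. We obtain
\[
\varphi(J)=\alpha'_b+\sum_{c\in J}\alpha_c
=\alpha_b+\sum_{c\in J}\alpha'_c .
\]
Taking $J=B$ shows that $\alpha_b=\alpha$ and $\alpha'_b=\alpha'$ do not
depend on~$b$, and that $(|B|-1)(\alpha-\alpha')=0$. So every value of
$\varphi$ is determined by~$\alpha$. Modulo affine functions, the
functions in the statement thus form a space of dimension at most one.
This space contains $\psi_n$, which is not affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroids}(ii)]
Suppose that $F_n\in[\Lin\cup\LSM_{n-1}]$. Use
Lemmas~\ref{lem:transfer}, \ref{lem:removal} and~\ref{lem:psi} to remove
the hidden variables, and then apply~$\tau$. By Lemma~\ref{lem:tight},
\[
\tau\psi_n=\lim_{j\rightarrow\infty}(\rho_j+\sigma_j),
\]
where $\rho_j$ is a nonnegative combination of dimension functions and
$\sigma_j$ is the image under $\tau$ of a $\Sub_{n-1}$-sum. Both are
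nonnegative, so both sequences are bounded. Along a subsequence they
converge to submodular functions $\rho$ and~$\sigma$. The function
$\rho$ satisfies Ingleton's inequality~(R2), and $\alt(\sigma)=0$.

Every pair that is modular for $\psi_n$ is modular for $\rho+\sigma$,
and hence for each of these two submodular functions. By
Lemma~\ref{lem:extreme}, $\sigma$ is a multiple of $\psi_n$ plus an
affine function. Since $\alt(\sigma)=0$ and $\alt(\psi_n)=-1$, the
multiple is zero. So $\rho-\psi_n$ is affine.

Affine functions satisfy (R2) with equality, so $\psi_n$ must
satisfy~(R2). But take the elements $1,2,3,4$ to be $b,b',a,a'$, where
$b$ and $b'$ are distinct members of~$B$. The left-hand side is then~$6$
and the right-hand side is~$5$.
\end{proof}

\section{Approximate gadgets}\label{sect:approx}

\subsection{Simulating many constraints at once}

A reduction might use a single gadget for $N$ copies of a weight
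function, and tolerate an error of $e^{o(N)}$. The preceding proofs rule
this out as well.

\begin{corollary}\label{cor:many}
Let $F$ and $\calF$ be such that one of Theorems~\ref{thm:hierarchy},
\ref{thm:potts} and~\ref{thm:matroids} asserts $F\notin[\calF]$. There
is a constant $c>0$ such that, for every $N$ and every positive
$P(x^1,\ldots,x^N)\in[\calF]$, some input satisfies
\[
\Big|\ln P(x^1,\ldots,x^N)-\sum_{i=1}^N\ln F(x^i)\Big|\geq cN.
\]
\end{corollary}

\begin{proof}
In each case we showed that $-\ln F\notin\calE(\Gamma)$, where $\Gamma$
is as in Lemma~\ref{lem:transfer}. Let $c>0$ be the distance from
$-\ln F$ to this closed cone in the maximum norm. By
Lemma~\ref{lem:transfer}, the function
$x\mapsto-\frac1N\ln P(x,\ldots,x)$ belongs to the cone, so it differs
from $-\ln F$ by at least $c$ at some~$x$.
\end{proof}

\subsection{Approximating the logarithm}

It remains to prove the last result from the introduction.

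\begin{restate}{thm:distortion}
For every $t\geq2$ there is a log-supermodular function
$H_t:\{0,1\}^{2t}\rightarrow(0,1]$ with the following property. If
$k\geq2$ and some $F\in[\LSM_k]$ satisfies $H_t^{\,C}\leq F\leq H_t$,
then $C\geq t/(2k\lceil\log_2t\rceil)$.
\end{restate}

The function $H_t$ comes from Razborov's rank method for monotone
formulas~\cite{Raz90,Raz92}. That method gives submodular functions that
are small on a few sets, but large on a set built from them by unions
and intersections. We show that gadgets of bounded arity cannot behave
in this way.

\begin{lemma}\label{lem:formula}
Let $\varphi\in\calE(\Sub_k)$ have minimum value~$\mu$, and let $T$ be
obtained from $Y_1,\ldots,Y_m$ by unions and intersections. Then
\[
\varphi(T)-\mu\leq k\sum_{j=1}^m\big(\varphi(Y_j)-\mu\big).
\]
\end{lemma}

\begin{proof}
The inequality is preserved under limits, so assume that
$\varphi(x)=\min_y\Phi(x,y)$ for a $\Sub_k$-sum~$\Phi$. Let $U$ be the
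set of all of its variables. Write $\Phi=\Phi(\emptyset)+\sum_if_i$,
where each $f_i$ is submodular, depends on at most $k$ variables, and
vanishes on~$\emptyset$.

A {\em base} of such a function $f$ is a vector $s\in\mathbb{R}^U$ with
$\sum_{v\in X}s(v)\leq f(X)$ for all $X$, and with equality at $X=U$. It
is zero on every variable that $f$ does not depend on. We use two
theorems of Edmonds (see~\cite{Fujishige}): the minimum of $f$ is the
maximum of $\sum_v\min(0,s(v))$ over its bases, and every base of a sum
is a sum of bases. They give bases $s_i$ of $f_i$, with sum $s$, such
that
\[
\Phi(z)-\mu=\sum_i\big(f_i(z)-s_i\cdot z\big)
+\sum_{v\in U}\big(s(v)z_v-\min(0,s(v))\big).
\]
Each summand is nonnegative, is submodular, and depends on at most $k$
variables.

Extend each $Y_j$ to $\widehat Y_j\subseteq U$ with
$\Phi(\widehat Y_j)=\varphi(Y_j)$. Build $\widehat T$ from these sets by
the unions and intersections that build~$T$. Then $\widehat T$ extends
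$T$, so $\varphi(T)\leq\Phi(\widehat T)$. It suffices to show that each
summand $g$ satisfies $g(\widehat T)\leq k\sum_jg(\widehat Y_j)$.

Since $g$ is nonnegative and submodular, both $g(X\cup Y)$ and
$g(X\cap Y)$ are at most $g(X)+g(Y)$. Let $S$ be the set of variables
that $g$ depends on. If $\widehat T\cap S=\emptyset$, then $\widehat T$
agrees on $S$ with its subset $\bigcap_j\widehat Y_j$, and we are done.
Otherwise, for $u\in\widehat T\cap S$, let $Q_u$ be the intersection of
those $\widehat Y_j$ that contain~$u$. Then
$u\in Q_u\subseteq\widehat T$ and $g(Q_u)\leq\sum_jg(\widehat Y_j)$. The
set $\widehat T$ agrees on $S$ with the union of these sets $Q_u$, and
there are at most $k$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distortion}]
Let $V=\{a_1,\ldots,a_t,b_1,\ldots,b_t\}$. Let $D$ be the rational
$t\times t$ matrix with zeros on the diagonal and ones elsewhere. Define
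$\chi(X)$ to be the rank of the submatrix with rows $\{i:a_i\in X\}$ and
columns $\{j:b_j\notin X\}$.

Represent $a_i$ by the $i$th row of $D$, and $b_j$ by the $j$th unit
vector. The rank of $X$ in the resulting matroid is
$\chi(X)+|\{j:b_j\in X\}|$. So $\chi$ is submodular, and we take
$H_t=2^{-\chi}$.

Given $F$ as in the statement, let $\varphi=-\log_2F$. Then
$\chi\leq\varphi\leq C\chi$, the minimum of $\varphi$ is~$0$, and
$\varphi\in\calE(\Sub_k)$ by Lemma~\ref{lem:transfer}. Consider the sets
\[
Z_i=\{a_i\}\cup\{b_j:j\neq i\},\qquad Y_I=\{a_i,b_i:i\in I\}.
\]
We have $\chi(Z_i)=0$ and $\chi(Y_I)\leq1$. Let $I$ range over the
$2\lceil\log_2t\rceil$ sets obtained by fixing one binary digit of
$i-1$. For each $i$, the intersection of $Z_i$ with all $Y_I$ such that
$i\in I$ is $\{a_i\}$. So $T=\{a_1,\ldots,a_t\}$ is obtained from these
sets by unions and intersections. The matrix $D$ is nonsingular, and
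Lemma~\ref{lem:formula} gives
\[
t=\chi(T)\leq\varphi(T)\leq2kC\lceil\log_2t\rceil.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKL} A.~Blasiak, R.~Kleinberg and E.~Lubetzky.
Lexicographic products and the power of non-linear network coding.
In {\em Proc.\ 52nd IEEE Symposium on Foundations of Computer Science},
2011.

\bibitem{BDGJM} A.~A. Bulatov, M.~Dyer, L.~A. Goldberg, M.~Jerrum and
C.~McQuillan. The expressibility of functions on the Boolean domain,
with applications to counting CSPs. {\em J.~ACM} 60(5), 2013.

\bibitem{CGM1} P.~Chebolu, L.~A. Goldberg and R.~Martin.
The complexity of approximately counting stable matchings.
arXiv:1004.1836, 2010.

\bibitem{CGM2} P.~Chebolu, L.~A. Goldberg and R.~Martin.
The complexity of approximately counting stable roommate assignments.
arXiv:1012.1237, 2010.

\bibitem{Chen} X.~Chen, M.~Dyer, L.~A. Goldberg, M.~Jerrum, P.~Lu,
C.~McQuillan and D.~Richerby. The complexity of approximating
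conservative counting CSPs. {\em J.~Comput.\ System Sci.} 81, 2015.

\bibitem{CCJ} D.~A. Cohen, M.~C. Cooper and P.~G. Jeavons.
An algebraic characterisation of complexity for valued constraints.
In {\em Proc.\ Principles and Practice of Constraint Programming}, 2006.

\bibitem{CrapoExt} H.~H. Crapo. Single-element extensions of matroids.
{\em J.~Res.\ Nat.\ Bur.\ Standards} 69B, 1965.

\bibitem{CrapoBeta} H.~H. Crapo. A higher invariant for matroids.
{\em J.~Combin.\ Theory} 2, 1967.

\bibitem{DGGJ} M.~Dyer, L.~A. Goldberg, C.~Greenhill and M.~Jerrum.
The relative complexity of approximate counting problems.
{\em Algorithmica} 38, 2004.

\bibitem{Fujishige} S.~Fujishige.
{\em Submodular Functions and Optimization}, second edition.
Elsevier, 2005.

\bibitem{GJPotts} L.~A. Goldberg and M.~Jerrum.
Approximating the partition function of the ferromagnetic Potts model.
{\em J.~ACM} 59(5), 2012.

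\bibitem{GJBinary} L.~A. Goldberg and M.~Jerrum.
Approximating the Tutte polynomial of a binary matroid and other related
combinatorial polynomials. {\em J.~Comput.\ System Sci.} 79, 2013.

\bibitem{Gusfield} D.~Gusfield. The structure of the stable roommate
problem: efficient representation and enumeration of all stable
assignments. {\em SIAM J.~Comput.} 17, 1988.

\bibitem{HJ} T.~Hazan and T.~Jaakkola. On the partition function and
random maximum a-posteriori perturbations. In {\em Proc.\ 29th
International Conference on Machine Learning}, 2012. arXiv:1206.6410.

\bibitem{Ingleton} A.~W. Ingleton. Representation of matroids. In
{\em Combinatorial Mathematics and its Applications}.
Academic Press, 1971.

\bibitem{IL} R.~W. Irving and P.~Leather. The complexity of counting
stable marriages. {\em SIAM J.~Comput.} 15, 1986.

\bibitem{LY} J.~Liu and Y.~Yin. Approximating \#BIS in
$\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

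\bibitem{McQ} C.~McQuillan. LSM is not generated by binary functions.
arXiv:1110.0461, 2011.

\bibitem{Oxley} J.~Oxley. {\em Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{Raz90} A.~A. Razborov. Applications of matrix methods to the
theory of lower bounds in computational complexity.
{\em Combinatorica} 10, 1990.

\bibitem{Raz92} A.~A. Razborov. On submodular complexity measures. In
{\em Boolean Function Complexity}. Cambridge University Press, 1992.

\bibitem{ZCJ} S.~\v{Z}ivn\'y, D.~A. Cohen and P.~G. Jeavons.
The expressive power of binary submodular functions.
{\em Discrete Appl.\ Math.} 157, 2009.

\end{thebibliography}

\section*{Appendix --- A function that is not rigid}

The condition $\alt(\psi)\neq0$ in Corollary~\ref{cor:criterion} is not
enough by itself. The function $\OR(x_1,\ldots,x_n)$ is submodular and
has $\alt(\OR)=-1$. Nevertheless, one hidden variable suffices to obtain
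it from binary functions, in both settings:
\[
2^{-\OR(x)}=\frac12\sum_{h\in\{0,1\}}\prod_{i=1}^n\IMP(x_i,h),
\qquad
\OR(x)=\min_{h\in\{0,1\}}\Big(h+2\sum_{i=1}^nx_i(1-h)\Big).
\]
In the second expression, the optimal value of $h$ is $0$ at the empty
set and $1$ everywhere else. The corresponding switch has
$\calN=\{\emptyset\}$, and $\calM$ consists of the nonempty sets.
Condition (S3) holds because two disjoint nonempty sets never form a
modular pair for $\OR$. For $n\geq2$ this switch is nontrivial.

The second term of~(\ref{eq:psi}) makes the pair $\{a\},\{a'\}$ modular,
so these families no longer form a switch. Lemma~\ref{lem:psi} shows
that no other nontrivial switch takes their place.

\end{document}
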